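# A short proof of rigidity for the Golomb, Kirch and intermediate topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng proved that the arithmetic progression topology on the positive integers attached to a height function is rigid whenever all but finitely many primes have positive height. This contains the rigidity of the Golomb and Kirch spaces. We give a short proof that treats all heights at once and uses nothing deeper than Dirichlet's theorem on primes in progressions. The key step is a direct proof that homeomorphisms are multiplicative. The argument also shows that these spaces are pairwise non-homeomorphic.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. A *height function* $e$ assigns to each prime $p$ a value $e(p)\in\mathbb N_0\cup\{\infty\}$. Let $X_e$ be the set $\mathbb N$ with the topology generated by the progressions

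$$a+p^k\mathbb N_0\qquad(a\in\mathbb N,\ \ p\text{ prime},\ \ p\nmid a,\ \ k\in\mathbb N_0,\ \ k\le e(p)).$$

The choices $e\equiv\infty$ and $e\equiv1$ give the Golomb and Kirch spaces. Call $e$ *cofinite* if $e(p)\ge1$ for all but finitely many $p$. A space is *rigid* if the identity is its only self-homeomorphism.

**Theorem.** *Let $e,e'$ be cofinite height functions and let $h\colon X_e\to X_{e'}$ be a homeomorphism. Then $h(n)=n$ for all $n\in\mathbb N$, and $e=e'$. In particular, $X_e$ is rigid.*

### Previous results

Banakh, Spirito and Turek [3] proved that the Golomb space is rigid, building on [2] and [7]. Their proof analyses the posets of $p$-adic closures of the sets $\{a^n:n\in\mathbb N\}$. Banakh, Stelmakh and Turek [4] proved that the Kirch space is rigid. Their proof takes 22 lemmas and uses the theorems of Mihăilescu and Zsigmondy.

Rigidity for every cofinite $e$ is the main theorem of Meng [6, Theorem 4.25], whose proof is the only one I know of. It begins by classifying the coatoms of a poset of filters. It then uses local–global theorems of Perucca to obtain $h(x^n)=h(x)^{\mu(n)}$ for an automorphism $\mu$ of $(\mathbb N,\cdot)$. The map $\mu$ is shown to be trivial using the posets of [3], $p$-adic completions and pro-$p$ groups. Only then is $h$ shown to be multiplicative, and a study of the equation $\varphi(p^a)=\varphi(q^b)$ finishes the proof. Finite and infinite heights need separate arguments.

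The results of [6] on finite support and on non-rigid examples are not treated here.

### What is new

The contribution is the proof, which has three steps.

1. A single topological property of subsets shows that $h$ carries sets $p\mathbb N$ to sets $q\mathbb N$ (Section 3).
2. Approximating the four pairs $(a,b),(1,1),(a,1),(1,b)$ simultaneously, at disjoint sets of primes, gives $h(ab)h(1)=h(a)h(b)$ (Section 4).
3. A multiplicative homeomorphism respects the primes $\equiv1\pmod\ell$, up to finitely many exceptions. Taking closures gives $h(\ell)=\ell$ (Section 5).

This removes the posets, the map $\mu$, the local–global theorems, the $p$-adic analysis, the totient equation and the case distinction on heights. Besides Dirichlet's theorem, we use only elementary congruences and one textbook fact about descending chains of subgroups. No result of [2]–[7] is assumed, and ideas taken from those papers are credited where they occur. Allowing $e\ne e'$ goes slightly beyond [6].

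## 2. Basic classes and their closures

Fix a cofinite $e$, and let $v_p$ be the $p$-adic valuation. Call $d\in\mathbb N$ *admissible* if $v_p(d)\le e(p)$ for all $p$. Put

$$[a]_d=\{n\in\mathbb N:n\equiv a \pmod d\},$$

and call this class *basic* if $d$ is admissible and $\gcd(a,d)=1$.

A basic class is a finite intersection of generating progressions, so it is open. Conversely, let $x$ lie in a generating progression $a+p^k\mathbb N_0$, and take a prime $r>\max(x,p)$ with $e(r)\ge1$. The basic class $[x]_{p^kr}$ has least element $x$, so it lies inside that progression. Since $[x]_c\cap[x]_d=[x]_{\operatorname{lcm}(c,d)}$, the basic classes $[x]_d$ form a neighbourhood base at $x$. Dirichlet's theorem now gives:

$$\text{Every nonempty open set contains infinitely many primes.}\tag{D}$$

Part (a) of the next lemma is the standard closure formula; compare [2, Lemma 2.2] and [6, Proposition 2.5].

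**Lemma 1.**

(a) *A number $n$ lies in the closure of a basic class $[a]_d$ if and only if, for every prime $p\mid d$, either $p\mid n$ or $n\equiv a\pmod{p^{v_p(d)}}$. In particular, a basic class $[a]_{p^k}$ has closure $[a]_{p^k}\cup p\mathbb N$.*

(b) *Let $[a_i]_{d_i}$ be finitely many basic classes, let $p$ be a prime, and suppose that $y\equiv a_i\pmod{p^{v_p(d_i)}}$ for all $i$. Then, for every $k$, some $n\equiv y\pmod{p^k}$ lies in the closures of all these classes.*

*Proof.* (a) If the condition fails at $p$, then $[n]_{p^{v_p(d)}}$ is a neighbourhood of $n$ missing $[a]_d$. Suppose the condition holds, and let $[n]_c$ be basic. No prime factor of $c$ divides $n$, so $\gcd(c,d)\mid n-a$. Hence $[n]_c$ meets $[a]_d$.

(b) By the Chinese remainder theorem, choose $n$ congruent to $y$ modulo a sufficiently high power of $p$ and divisible by every other prime factor of $\prod_i d_i$. Apply (a). ∎

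## 3. Homeomorphisms respect divisibility by primes

Let $P$ be the set of primes with $p^{e(p)}>2$. These are exactly the primes $p$ for which there are at least two basic classes modulo some power of $p$. All but finitely many primes belong to $P$.

Let $Z\subseteq\mathbb N$.

- A prime $p\in P$ *splits* $Z$ if $Z$ meets two distinct basic classes modulo the same power of $p$.
- The set $Z$ is *full* if, for every nonempty open $W$, there are finitely many open sets $U_i$, each meeting $Z$, with $\bigcap_i\overline{U_i}\subseteq\overline W$.

Fullness is preserved by homeomorphisms. The use of intersections of closures to detect divisibility goes back to [2, §5] and [4, §2].

**Lemma 2.** *A set $Z$ is full if and only if every $p\in P$ splits $Z$.*

*Proof.* Suppose every $p\in P$ splits $Z$. By Lemma 1(a), each $p\mathbb N$ with $p\in P$ is then the intersection of the closures of two open sets meeting $Z$. A nonempty open $W$ contains a basic class $[a]_d$, and Lemma 1(a) gives

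$$\bigcap_{p\in P,\ p\mid d}p\mathbb N\subseteq\overline W.$$

Indeed, a prime factor of $d$ outside $P$ can only be $2$, with $v_2(d)=1$, and then every $n$ satisfies the condition at $2$. So $Z$ is full.

Now suppose that $p\in P$ does not split $Z$. Choose $y\in Z\setminus p\mathbb N$, or put $y=1$ if $Z\subseteq p\mathbb N$. Choose a basic class $W=[w]_{p^k}$ not containing $y$. Given finitely many open sets $U_i$ meeting $Z$, take basic classes $[z_i]_{d_i}\subseteq U_i$ with $z_i\in Z$.

If $p\mid d_i$, then $z_i\in Z\setminus p\mathbb N$, so $y\equiv z_i\pmod{p^{v_p(d_i)}}$ because $p$ does not split $Z$. By Lemma 1(b), $\bigcap_i\overline{U_i}$ contains some $n\equiv y\pmod{p^k}$. This $n$ is not in $\overline W=W\cup p\mathbb N$. So $Z$ is not full. ∎

From now on, $h\colon X_e\to X_{e'}$ is a homeomorphism as in the Theorem, and $P'$ is defined from $e'$ as $P$ was from $e$. For $e=e'$, the next statement is part of [6, Theorem 4.6].

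**Lemma 3.** *There is a bijection $\sigma\colon P\to P'$ such that $h(p\mathbb N)=\sigma(p)\mathbb N$ for all $p\in P$.*

*Proof.* Let $p\in P$ and $Z=h(p\mathbb N)$. The prime $p$ splits no set of the form $p\mathbb N\cup\{x\}$, so no such set is full. Hence no set $Z\cup\{y\}$ is full in $X_{e'}$.

Let $Q$ be the set of primes in $P'$ that do not split $Z$. It is finite, because a prime in $P'$ exceeding two distinct elements of $Z$ splits $Z$.

Suppose that for each $q\in Q$ there is some $z_q\in Z\setminus q\mathbb N$. For each $q\in Q$, choose a basic class of $X_{e'}$, modulo a power of $q$, that omits $z_q$. By the Chinese remainder theorem, some $y$ lies in all the chosen classes. Every prime in $P'$ then splits $Z\cup\{y\}$, so this set is full, a contradiction.

Thus $h(p\mathbb N)\subseteq q\mathbb N$ for some $q\in P'$. Likewise $h^{-1}(q\mathbb N)\subseteq p_1\mathbb N$ for some $p_1\in P$. Then $p\mathbb N\subseteq p_1\mathbb N$, so $p_1=p$ and $h(p\mathbb N)=q\mathbb N$. Put $\sigma(p)=q$. The same construction for $h^{-1}$ gives the inverse of $\sigma$. ∎

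The next lemma says that, locally, $h(x)$ modulo $\sigma(p)$ depends only on $x$ modulo a power of $p$. The argument is Spirito's [7, Proposition 3.1].

**Lemma 4.** *Let $p\in P$, $q=\sigma(p)$ and $x\in\mathbb N\setminus p\mathbb N$. There is an admissible power $p^k$, with $k\ge1$, such that*

$$y\equiv x\pmod{p^k}\quad\Longrightarrow\quad h(y)\equiv h(x)\pmod q.$$

*Proof.* By Lemma 3, $q\nmid h(x)$. So by continuity $h$ maps some basic class $[x]_c$ into $[h(x)]_q$. Put $k=\max(1,v_p(c))$, and let $y\equiv x\pmod{p^k}$. In the same way, $h$ maps some basic class $[y]_d$ into $[h(y)]_q$.

By Lemma 1(b), the closures of $[x]_c$ and $[y]_d$ share a point $n$ with $p\nmid n$. Then $h(n)$ lies in the closures of both $[h(x)]_q$ and $[h(y)]_q$, and $q\nmid h(n)$. By Lemma 1(a), $h(x)\equiv h(n)\equiv h(y)\pmod q$. ∎

## 4. Homeomorphisms are multiplicative

We need a character that can be computed from any one of several disjoint sets of primes. The following lemma supplies it. It is a weak form of a theorem of Chevalley [5], and it has a short elementary proof.

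**Lemma 5.** *Let $\Gamma\le\mathbb Q_{>0}^\times$ be the group generated by a finite set $B$ of primes, and let $z\in\Gamma$, $z\ne1$. There are a homomorphism $\chi\colon\Gamma\to\mathbb C^\times$ with $\chi(z)\ne1$ and pairwise disjoint finite sets $R_1,R_2,\dots$ of primes outside $B$ such that, for each $i$ and all $\gamma,\delta\in\Gamma$,*

$$\gamma\equiv\delta\pmod r\ \text{ for all }r\in R_i\quad\Longrightarrow\quad\chi(\gamma)=\chi(\delta).$$

*Proof.* Let $C$ be the group of complex roots of unity of $2$-power order. Every proper subgroup of $C$ is finite, so every descending chain of subgroups of $C$ stabilizes. This property passes to finite products [1, Corollary 6.4], and hence to $\operatorname{Hom}(\Gamma,C)\cong C^{B}$.

For $N\ge\max B$, let $H_N\le\operatorname{Hom}(\Gamma,C)$ be generated by the homomorphisms that factor through the reduction map $\Gamma\to(\mathbb Z/r\mathbb Z)^\times$ for some prime $r>N$. These subgroups decrease with $N$. So there is $M$ such that $H_N=H_M$ for all $N\ge M$.

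Write $z=u/v$ in lowest terms, and choose $j\ge1$ with $2^j>M$. The number $u^{2^j}+v^{2^j}$ exceeds $2$ and is not divisible by $4$. It therefore has an odd prime factor $r$, and $r\nmid uv$. Since $z^{2^j}\equiv-1\pmod r$, the order of $z$ modulo $r$ is $2^{j+1}$. In particular, $r>M$.

Project the cyclic group $(\mathbb Z/r\mathbb Z)^\times$ onto its Sylow $2$-subgroup, and embed that subgroup in $C$. Composing with reduction modulo $r$ gives $\chi\in H_M$ with $\chi(z)\ne1$.

For every $N\ge M$ we have $\chi\in H_N$. So $\chi(\gamma)$ is determined by the residues of $\gamma$ modulo a finite set of primes greater than $N$. Taking $N$ successively larger gives $R_1,R_2,\dots$. ∎

In the next proof we move to points whose images are primes. This device was applied to power maps in [2, §5] and [6, Theorem 4.12]. We apply it to products, and make one pair of points imitate four pairs, so that all the unknown quantities cancel.

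**Proposition 6.** *For all $a,b\in\mathbb N$ we have $h(ab)=h(a)h(b)$.*

*Proof.* It suffices to show that, for all $a$ and $b$, the number

$$z=\frac{h(ab)\,h(1)}{h(a)\,h(b)}$$

equals $1$. Indeed, the case $a=b=h^{-1}(1)$ then gives $h(a^2)h(1)=1$, so $h(1)=1$.

Suppose $z\ne1$. Let $B$ be the finite set consisting of the primes outside $P'$ and the prime factors of $h(1)h(a)h(b)h(ab)$. Take $\Gamma$, $\chi$ and $R_1,\dots,R_4$ from Lemma 5, and put

$$(a_1,b_1)=(a,b),\quad(a_2,b_2)=(1,1),\quad(a_3,b_3)=(a,1),\quad(a_4,b_4)=(1,b).$$

Let $r\in R_1\cup\dots\cup R_4$. Then $r\in P'$ and $r\nmid h(ab)$, so $\sigma^{-1}(r)\nmid ab$. Apply Lemma 4 at each of $1,a,b,ab$ and take the largest exponent. This gives an admissible power $m_r$ of $\sigma^{-1}(r)$ such that

$$n\equiv w\pmod{m_r}\ \Longrightarrow\ h(n)\equiv h(w)\pmod r\qquad\text{for }w\in\{1,a,b,ab\}.\tag{1}$$

The sets $R_i$ are disjoint and the moduli $m_r$ are pairwise coprime. Hence

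$$U=\bigcap_{i=1}^4\bigcap_{r\in R_i}[a_i]_{m_r}\qquad\text{and}\qquad V=\bigcap_{i=1}^4\bigcap_{r\in R_i}[b_i]_{m_r}$$

are nonempty open subsets of $X_e$. By (D), applied to $h(U)$ and $h(V)$, there are $x\in U$ and $y\in V$ such that $h(x)$ and $h(y)$ are primes.

If $q\in P'$ divides $h(xy)$, then $\sigma^{-1}(q)$ divides $x$ or $y$, so $q$ equals $h(x)$ or $h(y)$. All primes outside $P'$ lie in $B$. Therefore

$$h(xy)=c\,h(x)^\alpha h(y)^\beta\qquad\text{for some }c\in\Gamma\cap\mathbb N\text{ and }\alpha,\beta\in\mathbb N_0.$$

For $r\in R_i$, the numbers $x,y,xy$ are congruent modulo $m_r$ to $a_i,b_i,a_ib_i$, respectively. So (1) gives

$$h(a_ib_i)\equiv c\,h(a_i)^\alpha h(b_i)^\beta\pmod r\qquad\text{for all }r\in R_i.$$

Both sides lie in $\Gamma$, so by Lemma 5 they have the same image under $\chi$. Using this for $i=1,2,3,4$, we get

$$\chi(z)=\chi\!\left(\frac{c\,h(a)^\alpha h(b)^\beta\cdot c\,h(1)^\alpha h(1)^\beta}{c\,h(a)^\alpha h(1)^\beta\cdot c\,h(1)^\alpha h(b)^\beta}\right)=\chi(1)=1.$$

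This contradicts $\chi(z)\neq1$. ∎

## 5. Proof of the Theorem

By Proposition 6, $h$ is an automorphism of the monoid $(\mathbb N,\cdot)$. So $h$ permutes the primes, and $h(p)=\sigma(p)$ for $p\in P$.

**A divisibility relation.** Let $q\in P'$ and $p=h^{-1}(q)$, and take $k$ from Lemma 4 with $x=1$. Choose $y$ such that $h(y)$ is a primitive root modulo $q$. Then $p\nmid y$, so $y^{\varphi(p^k)}\equiv1\pmod{p^k}$ by Euler's theorem. Hence

$$h(y)^{\varphi(p^k)}=h\big(y^{\varphi(p^k)}\big)\equiv1\pmod q,$$

and therefore

$$q-1\ \text{ divides }\ p^{k-1}(p-1).\tag{2}$$

**All but finitely many primes are fixed.** Let $\ell\in P\cap P'$ be odd, and put

$$D=\{q\in P':q\equiv1\pmod\ell,\ \ q\ne h(\ell)\}.$$

By (2), $h^{-1}(D)\subseteq[1]_\ell$. (A related congruence appears in [6, Lemma 4.22].) By (D), the set $D$ is dense in the open subset $[1]_\ell$ of $X_{e'}$. In both spaces, $[1]_\ell$ has closure $[1]_\ell\cup\ell\mathbb N$. Since $h^{-1}$ is multiplicative and continuous,

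$$h^{-1}(\ell)\,\mathbb N=h^{-1}(\ell\mathbb N)\subseteq h^{-1}\big(\overline D\big)\subseteq[1]_\ell\cup\ell\mathbb N.$$

Thus no multiple of the prime $h^{-1}(\ell)$ is congruent to $2$ modulo $\ell$. This forces $h^{-1}(\ell)=\ell$.

**Every point is fixed.** Given $n\in\mathbb N$, choose $r\in P\cap P'$ larger than both $n$ and $h(n)$. The open set $[n]_r\cap h^{-1}\big([h(n)]_r\big)$ contains $n$, so by (D) it contains a prime $\ell$ fixed by $h$. Then

$$n\equiv\ell=h(\ell)\equiv h(n)\pmod r,$$

and so $h(n)=n$.

**The heights agree.** The two topologies now coincide. Let $p$ be a prime, and let $k\in\mathbb N_0$ satisfy $k\le e(p)$. The open set $[1]_{p^k}$ contains a class $[1]_d$ with $d$ admissible for $e'$. In particular it contains $1+d$, so $p^k\mid d$ and $k\le e'(p)$. Hence $e\le e'$, and by symmetry $e=e'$. ∎

## References

1. M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.
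2. T. Banakh, J. Mioduszewski and S. Turek, *On continuous self-maps and homeomorphisms of the Golomb space*, Comment. Math. Univ. Carolin. 59 (2018), 423–442; arXiv:1711.06749.
3. T. Banakh, D. Spirito and S. Turek, *The Golomb space is topologically rigid*, Comment. Math. Univ. Carolin. 62 (2021), 347–360; arXiv:1912.01994.
4. T. Banakh, Y. Stelmakh and S. Turek, *The Kirch space is topologically rigid*, Topology Appl. 304 (2021); arXiv:2006.12357.
5. C. Chevalley, *Deux théorèmes d'arithmétique*, J. Math. Soc. Japan 3 (1951), 36–44.
6. Y. Meng, *Rigidity and homeomorphism groups of arithmetic progression topologies*, arXiv:2611.37289 (2026).
7. D. Spirito, *The Golomb topology on a Dedekind domain and the group of units of its quotients*, Topology Appl. 273 (2020); arXiv:1906.09922.
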